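\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{mTh}{Main Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{keyLem}{Key-Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{fact}{Fact}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Fe}{\mathscr F_\varepsilon}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\loc}[1]{[\![#1]\!]}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sgn}{Sgn}

\begin{document}
\begin{center}
\textbf{\LARGE Uniqueness and Non-uniqueness for the\\[0.5ex] Singular Kobayashi--Warren--Carter System\\[1ex] under Dynamic Boundary Condition}\footnote{AMS Subject Classification: 35A02, 35B65, 35K51, 35K61, 35K67. Keywords: KWC system, total variation flow, dynamic boundary condition, maximal regularity, uniqueness, non-uniqueness.}
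\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
Nakayashiki and Shirakawa constructed an energy-dissipating solution to the singular Kobayashi--Warren--Carter system of grain boundary motion under dynamic boundary condition. We decide whether their assumptions imply uniqueness: they do in dimension $N=2$, and they do not in any dimension $N\ge3$. For $N\ge 3$, uniqueness is recovered if the initial boundary values are H\"older continuous and the initial bulk energy in balls of radius $r$ is $o(r^{N-2})$. Our counterexample shows that $o$ cannot be replaced by $O$. Moreover, in every dimension, every solution satisfies the energy identity, gains regularity instantly, and cannot branch at a positive time. The mobilities depend on the unknown, and no regularizing term is added.

\section*{Introduction}

Fix $\kappa,\kappa_\Gamma,T>0$, $\varepsilon\ge0$ and an integer $N\ge2$. Let $\Omega\subset\R^N$ be a bounded domain whose boundary $\Gamma$ is of class $C^\infty$, with outer normal $n_\Gamma$. Put $Q:=(0,T)\times\Omega$ and $\Sigma:=(0,T)\times\Gamma$. The subject of this paper is the system (KWC)$_\varepsilon$:
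\begin{equation}\label{eta}
\begin{cases}
\partial_t\eta-\kappa^2\Delta\eta+g(\eta)+\alpha'(\eta)|D\theta|=0&\text{in }Q,\\
\partial_t\eta_\Gamma-\varepsilon^2\Delta_\Gamma\eta_\Gamma+\kappa^2\nabla\eta\cdot n_\Gamma+g_\Gamma(\eta_\Gamma)+\alpha'(\eta_\Gamma)\bigl|\theta|_\Gamma-\theta_\Gamma\bigr|=0&\text{on }\Sigma,
\end{cases}
\end{equation}
\begin{equation}\label{theta}
\begin{cases}
\alpha_0(\eta)\partial_t\theta-\dv\bigl(\alpha(\eta)\frac{D\theta}{|D\theta|}\bigr)=0&\text{in }Q,\\
\alpha_{\Gamma,0}(\eta_\Gamma)\partial_t\theta_\Gamma-\kappa_\Gamma^2\Delta_\Gamma\theta_\Gamma+\alpha(\eta)\frac{D\theta}{|D\theta|}\cdot n_\Gamma=0&\text{on }\Sigma,
\end{cases}
\end{equation}
with initial data $\eta_0,\eta_{\Gamma,0},\theta_0,\theta_{\Gamma,0}$, and with the transmission conditions $\eta|_\Gamma=\eta_\Gamma$ and, in a relaxed sense, $\theta|_\Gamma=\theta_\Gamma$.

The bulk equations are the model of Kobayashi, Warren and Carter \cite{KWC}, where $\eta$ measures the orientation order of a polycrystal and $\theta$ is its orientation angle. With $\bm\theta=[\theta,\theta_\Gamma]$, the system is a gradient flow of the free-energy
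\begin{align*}
\Fe(\eta,\bm\theta):={}&\int_\Omega\Bigl(\frac{\kappa^2}2|\nabla\eta|^2+\hat g(\eta)\Bigr)dx+\int_\Gamma\Bigl(\frac12|\nabla_\Gamma(\varepsilon\eta_\Gamma)|^2+\hat g_\Gamma(\eta_\Gamma)\Bigr)d\Gamma\\
&+\int_\Omega\alpha(\eta)|D\theta|+\int_\Gamma\Bigl(\alpha(\eta_\Gamma)\bigl|\theta|_\Gamma-\theta_\Gamma\bigr|+\frac{\kappa_\Gamma^2}2|\nabla_\Gamma\theta_\Gamma|^2\Bigr)d\Gamma,
\end{align*}
where $\hat g,\hat g_\Gamma$ are primitives of $g,g_\Gamma$.

Solutions under the Neumann condition were constructed in \cite{MS,MSW}. The closest work to ours is that of Nakayashiki and Shirakawa \cite{NS}, who introduced (KWC)$_\varepsilon$ and proved that it has at least one solution satisfying an energy inequality. Uniqueness has been obtained for modified systems. Ito, Kenmochi and Yamazaki \cite{IKY} treated one dimension, with a Laplacian added to the equation for $\theta$. Antil, Mizuno and Shirakawa \cite{AMS} added pseudo-parabolic terms. Mizuno and Shirakawa \cite{MiS} recently allowed an $\eta$-dependent $\alpha_0$ in the parabolic case, in low dimensions, with the added Laplacian and with regular data such as $\eta_0\in H^3(\Omega)$. We know of no earlier uniqueness or non-uniqueness theorem for the system without such terms, in which $\theta$ may jump; see also the overview in \cite[Section 1]{GKOS}.

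Our objective is to answer this question in the setting of \cite{NS}. The results are as follows.
\begin{description}
\item[Main Theorem 1:] Energy identity and regularity for every solution.
\item[Main Theorem 2:] Uniqueness, for all data if $N=2$, and for data without critical concentration of energy if $N\ge3$.
\item[Main Theorem 3:] Non-uniqueness at the critical concentration, for every $N\ge3$.
\end{description}
The difficulty is that the difference of two solutions is driven by $\partial_t\eta$ and $\partial_t\theta$, which are a priori only square integrable. As a sub-result, we prove a maximal $L^p$-regularity estimate for nonlinear, non-smooth gradient flows (Key-Lemma \ref{KLmax}). It tolerates small perturbations of the mobility, and so applies directly to an arbitrary solution.

Section 1 collects notations and known facts, and Section 2 states the Main Theorems. The key-lemmas are proved in Section 3, and are used in Section 4 to estimate the time-derivatives. Section 5 contains the proofs of the Main Theorems. Section 6 is an appendix on the linear heat equation with dynamic boundary condition.

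\section{Preliminaries}

\subsection{Basic notations}
Let $m:=dx+d\Gamma$ on $\Ob$. A pair $\bm f=[f,f_\Gamma]$ is regarded as one function on $\Ob$. We write $\|\cdot\|_p$, $\|\cdot\|_{p,\Omega}$, $\|\cdot\|_{p,\Gamma}$ for the norms of $L^p(m)$, $L^p(\Omega)$, $L^p(\Gamma)$, and $(\cdot,\cdot)$ for the inner product of $H:=L^2(m)$. A function in $H^1(\Omega)$ is identified with its precise representative in $\Omega$ and its trace on $\Gamma$; in particular $\eta$ stands for $[\eta,\eta_\Gamma]$. We set
\begin{gather*}
Y:=H^1(\Omega)\cap L^\infty(\Omega),\qquad V_\varepsilon:=\{\varphi\in H^1(\Omega):\varepsilon\varphi|_\Gamma\in H^1(\Gamma)\},\\
W:=(BV(\Omega)\cap L^2(\Omega))\times H^1(\Gamma),\\
\E(\varphi,\psi):=\kappa^2\int_\Omega\nabla\varphi\cdot\nabla\psi\,dx+\int_\Gamma\nabla_\Gamma(\varepsilon\varphi)\cdot\nabla_\Gamma(\varepsilon\psi)\,d\Gamma,\qquad\E(\varphi):=\E(\varphi,\varphi).
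\end{gather*}
Also, $d_\Gamma$ is the distance to $\Gamma$, $\Sgn$ is the subdifferential of $|\cdot|$ on $\R$, and $\sgn$ is its section with $\sgn0=0$. A \emph{cut-off for} $B_r(x)$ is a function $\phi\in C_c^\infty(B_{2r}(x);[0,1])$ with $\phi=1$ on $B_r(x)$ and $|\nabla\phi|\le2/r$.

Let $G_t:=e^{t\kappa^2\Delta}$ be the heat semigroup on $\R^N$; functions on $\Omega$ are extended by zero when $G_t$ is applied. For $0<t\le T$, put $I_t:=(t/4,t)$ and
\[
\loc f_{p,t}:=\sup_{x\in\R^N}\Bigl(t^{-1-\frac N2}\int_{I_t}\int_{\Omega\cap B_{\sqrt t}(x)}|f|^p\Bigr)^{1/p}.
\]
These norms obey H\"older's inequality. Covering $\Omega$ by balls of radius $\sqrt t$ gives, for $p>1+N/2$,
\begin{equation}\label{cover}
\|f\|_{L^p(I_t\times\Omega)}\le Ct^{1/p}\loc f_{p,t},\qquad \sup_{\R^N}\int_{I_t}G_{t-s}|f(s)|\,ds\le Ct\loc f_{p,t}.
\end{equation}

\subsection{Notations in BV-theory}
For $\bm\psi\in H$ with $\psi\in BV(\Omega)$, define the measure $\mu_{\bm\psi}:=|D\psi|+\bigl|\psi|_\Gamma-\psi_\Gamma\bigr|\,d\Gamma$ on $\Ob$. For a positive Lipschitz function $\rho$ on $\Ob$, the functional $\mathrm{TV}_\rho(\bm\psi):=\int\rho\,d\mu_{\bm\psi}$, extended by $\infty$, is convex and lower semi-continuous (l.s.c.) on $H$.

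Let $Z$ be the set of fields $z\in L^\infty(\Omega;\R^N)$ with $|z|\le1$ and $\dv z\in L^2(\Omega)$. Their normal traces satisfy $|[z\cdot n_\Gamma]|\le1$. For $\varphi\in Y$, put
\[
\bm\xi_z[\varphi]:=\bigl[-\dv(\varphi z),\ \varphi\,[z\cdot n_\Gamma]\bigr]\in H .
\]
\begin{fact}[\cite{Anz}, {\cite[Section 6.1]{NS}}]\label{F1}
With the pairing measure $(z,D\psi)$, which satisfies $|(z,D\psi)|\le|D\psi|$, one has
\[
(\bm\xi_z[\varphi],\bm\psi)=\int_\Omega\varphi\,d(z,D\psi)+\int_\Gamma\varphi\,[z\cdot n_\Gamma](\psi_\Gamma-\psi|_\Gamma)\,d\Gamma .
\]
Hence $(\bm\xi_z[\varphi],\bm\psi)\le\int\varphi\,d\mu_{\bm\psi}$ if $\varphi\ge0$. If equality holds for $\varphi=1$, then it holds for all $\varphi\in Y$. In this case we say that $z$ \emph{calibrates} $\bm\psi$, and we have $\bm\xi_z[\rho]\in\partial\mathrm{TV}_\rho(\bm\psi)$.
\end{fact}

\subsection{The linear semigroup}
Let $L$ be the self-adjoint operator on $H$ associated with the Dirichlet form $(\E,V_\varepsilon)$, and let $P_t:=e^{-tL}$. This is a symmetric Markov semigroup. By elliptic regularity, $P_tH\subset C^\infty(\Ob)$. The following estimates are derived from known results in the Appendix.

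\begin{fact}\label{F2}
Let $0<t\le T$, $4N\le p<\infty$ and $p':=p/(p-1)$.
\begin{description}
\item[(P1)] $\|P_tf\|_r\le Ct^{-N(1/q-1/r)}\|f\|_q$ for $1\le q\le r\le\infty$. If $N=2$, then $\|P_tf\|_\infty\le Ct^{-1/2}\|f\|_2$.
\item[(P2)] $\|LP_tf\|_\infty+\|\nabla P_tf\|_{\infty,\Omega}\le Ct^{-1}\|f\|_\infty$. Also, $t\|LP_tf\|_\infty\to0$ as $t\downarrow0$, uniformly for $f$ in compact subsets of $C(\Ob)$.
\item[(P3)] $\|P_tf\|_{W^{1,p'}(\Omega)}\le Ct^{-3/4}\|f\|_1$.
\item[(P4)] If $f\ge0$ and $f_\Gamma=0$, then $P_tf\le G_tf+C\|f\|_{p,\Omega}$ on $\Ob$.
\item[(P5)] The operator $\mathcal SF(t):=\int_0^tP_{t-s}F(s)\,ds$ is bounded from $L^p(Q)$ to $L^p(0,T;W^{2,p}(\Omega))$, and from $L^p(0,T;W^{1,p'}(\Omega)^*)$ to $L^p(0,T;W^{1,p}(\Omega))$.
\end{description}
\end{fact}

\section{Statements of Main Theorems}

The standing assumptions are those of \cite{NS}.
\begin{description}
\item[(A1)] $g,g_\Gamma$ are Lipschitz on $\R$, nonpositive at $0$, nonnegative at $1$, and have nonnegative primitives $\hat g,\hat g_\Gamma$. We write $\bm g(\eta):=[g(\eta),g_\Gamma(\eta_\Gamma)]$.
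\item[(A2)] $\alpha_0,\alpha_{\Gamma,0}$ are locally Lipschitz. We write $\bm a(\eta):=[\alpha_0(\eta),\alpha_{\Gamma,0}(\eta_\Gamma)]$.
\item[(A3)] $\alpha\in C^2(\R)$ is convex, and $\alpha'(0)=0$.
\item[(A4)] $\alpha,\alpha_0,\alpha_{\Gamma,0}$ have a positive lower bound.
\item[(A5)] $\eta_0\in V_\varepsilon$, $0\le\eta_0\le1$, $\bm\theta_0\in W$, and $r_0\le\bm\theta_0\le r_1$ for constants $r_0,r_1$. We put $M:=\max\{|r_0|,|r_1|\}$.
\end{description}

\begin{defn}[cf.\ \cite{NS}]
A pair $[\eta,\bm\theta]$ is a \emph{solution} to (KWC)$_\varepsilon$ if the following hold, with $\mu(t):=\mu_{\bm\theta(t)}$.
\begin{description}
\item[(S0)] $\eta,\bm\theta\in W^{1,2}(0,T;H)$; $\eta(t)$ is bounded in $V_\varepsilon$ and $\bm\theta(t)$ in $W$; $0\le\eta\le1$ and $r_0\le\bm\theta\le r_1$; and $[\eta,\bm\theta](0)=[\eta_0,\bm\theta_0]$.
\item[(S1)] For a.e.\ $t$ and all $\varphi\in V_\varepsilon\cap Y$,
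\[
(\partial_t\eta,\varphi)+\E(\eta,\varphi)=\langle F(t),\varphi\rangle:=-(\bm g(\eta),\varphi)-\int\varphi\,\alpha'(\eta)\,d\mu .
\]
\item[(S2)] For a.e.\ $t$ and all $\bm\psi\in W$,\footnote{The definition in the arXiv version of \cite{NS} prints $\bm\psi$ for $\bm\theta-\bm\psi$ in the first term. The inequality stated here is the one established in its Section 5.}
\[
(\bm a(\eta)\partial_t\bm\theta,\bm\theta-\bm\psi)+\kappa_\Gamma^2\int_\Gamma\nabla_\Gamma\theta_\Gamma\cdot\nabla_\Gamma(\theta_\Gamma-\psi_\Gamma)\,d\Gamma+\int\alpha(\eta)\,d\mu\le\int\alpha(\eta)\,d\mu_{\bm\psi}.
\]
\end{description}
\end{defn}

Under (A1)--(A5) a solution exists, by \cite[Main Theorem 1]{NS}. We abbreviate $\Fe(t):=\Fe(\eta(t),\bm\theta(t))$.

\begin{mTh}[Energy identity and regularity]\label{M1}
Under (A1)--(A5), every solution has the following properties.
\begin{description}
\item[(A)] For all $0\le s\le t\le T$,
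\[
\Fe(t)+\int_s^t\bigl(\|\partial_t\eta\|_2^2+\|\bm a(\eta)^{1/2}\partial_t\bm\theta\|_2^2\bigr)=\Fe(s).
\]
\item[(B)] Let $0<\tau<T$ and $p<\infty$. On $[\tau,T]\times\Ob$, $\eta$ is continuous, $\partial_t\eta$ is bounded, and $\partial_t\bm\theta\in L^p(dt\,dm)$. Moreover $|\nabla\eta|\in L^p((\tau,T)\times\Omega)$, and $\mu(t)(B_r(x))\le C_\tau r^{N-1}$ for all $t\in[\tau,T]$ and all balls.
\end{description}
\end{mTh}

The concentration of the initial energy is measured by
\[
\mathfrak m(r):=\sup_{x\in\R^N}r^{2-N}\Bigl(\int_{\Omega\cap B_r(x)}|\nabla\eta_0|^2\,dy+|D\theta_0|(\Omega\cap B_r(x))\Bigr).
\]
\begin{description}
\item[(A6)] Either $N=2$; or $N\ge3$, $\mathfrak m(r)\to0$ as $r\downarrow0$, $\eta_{\Gamma,0}$ is continuous, and $\theta_{\Gamma,0}$ is H\"older continuous. If $\eta_0\in C(\Ob)$, the term with $\nabla\eta_0$ may be omitted from $\mathfrak m$.
\end{description}

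\begin{mTh}[Uniqueness]\label{M2}
Assume (A1)--(A5).
\begin{description}
\item[(C)] Two solutions that coincide at a time $t_*>0$ coincide on $[t_*,T]$.
\item[(D)] Under (A6), the solution is unique. If data satisfying (A5), with the same $r_0,r_1$ and bounded free-energy, converge to $[\eta_0,\bm\theta_0]$ in $H^2:=H\times H$, then any corresponding solutions converge to this solution in $C([0,T];H^2)$.
\end{description}
\end{mTh}

\begin{mTh}[Non-uniqueness]\label{M3}
Let $N\ge3$, and let $\Omega,\kappa,\kappa_\Gamma,\varepsilon,T$ be arbitrary. Let $g=g_\Gamma=0$ and $\alpha_{\Gamma,0}=1$. There exist $\alpha,\alpha_0\in C^\infty(\R)$ and initial data, constant near $\Gamma$ and on $\Gamma$, such that (A1)--(A5) hold, $\sup_{r>0}\mathfrak m(r)<\infty$, and (KWC)$_\varepsilon$ has two distinct solutions.
\end{mTh}

\begin{rem}
For $N=2$, the convergence $\mathfrak m(r)\to0$ is automatic, because $|D\theta_0|$ has no atoms. In any dimension, a piecewise constant $\theta_0$ with finitely many Lipschitz grains contributes only $O(r)$ to $\mathfrak m(r)$. Both solutions in Main Theorem \ref{M3} satisfy the energy identity. The mobility $\alpha_0$ there is specially chosen, and we do not decide whether the same phenomenon occurs for constant $\alpha_0$.
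\end{rem}

\section{Key-Lemmas}

In Sections 3 and 4, $[\eta,\bm\theta]$ is an arbitrary solution, and
\[
\bm v=[v,v_\Gamma]:=\partial_t\bm\theta,\qquad\Xi:=|v|+|\nabla\eta|\quad\text{in }Q.
\]
Constants $c,C>0$ may depend on the domain, the coefficients, $M$, $T$, the exponents, and bounds for the norms in (S0).

By \cite[Key-Lemma 1]{NS}, (S2) is equivalent to the following: for a.e.\ $t$, $\theta_\Gamma(t)\in H^2(\Gamma)$, and some $z=z(t)\in Z$ calibrates $\bm\theta(t)$ and satisfies
\begin{equation}\label{flux}
\bm a(\eta)\bm v+\bm\xi_z[\alpha(\eta)]=[0,\kappa_\Gamma^2\Delta_\Gamma\theta_\Gamma].
\end{equation}
In particular,
\begin{equation}\label{divz}
\alpha(\eta)\dv z=\alpha_0(\eta)v-\alpha'(\eta)\nabla\eta\cdot z,\qquad|\dv z|\le C\,\Xi .
\end{equation}
These conditions are jointly measurable in $(t,z)$, so we may select $z$ measurably in $t$.

\begin{keyLem}\label{KL1}
For a.e.\ $t$ and all $\varphi\in Y$,
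\begin{equation}\label{mu1}
\int|\varphi|\,d\mu\le C\int_\Omega\bigl(\alpha_0(\eta)|v||\varphi|+|\nabla\varphi|\bigr)dx+C\int_\Gamma|\varphi|\,d\Gamma,
\end{equation}
where $C$ depends only on $M$ and the extreme values of $\alpha$ on $[0,1]$. If the indices $1,2$ refer to two solutions, or to two times, and $\bm u:=\bm\theta_1-\bm\theta_2$, then
\begin{equation}\label{mu2}
\Bigl|\int\varphi\,d(\mu_1-\mu_2)\Bigr|\le C\int_\Omega|u|\bigl(|\nabla\varphi|+(\Xi_1+\Xi_2)|\varphi|\bigr)dx+\int_\Gamma|u_\Gamma||\varphi|\,d\Gamma .
\end{equation}
\end{keyLem}
\begin{proof}
The first estimate follows from $\int\alpha(\eta)|\varphi|\,d\mu=(\bm\xi_z[\alpha(\eta)|\varphi|],\bm\theta)$ and \eqref{flux}. For $\varphi\ge0$, Fact \ref{F1} gives
\[
(\bm\xi_{z_2}[\varphi],\bm u)\le\int\varphi\,d(\mu_1-\mu_2)\le(\bm\xi_{z_1}[\varphi],\bm u).
\]
Apply this to the positive and negative parts of a general $\varphi$, and use \eqref{divz}.
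\end{proof}

\begin{keyLem}[Local energy]\label{KL2}
For $\phi\in C_c^\infty(\R^N)$ and all $0\le s\le t\le T$,
\begin{multline}\label{le}
\int\phi^2d\mu(t)+\int_s^t\!\int_\Omega\phi^2\Bigl(\frac{\alpha_0(\eta)}{2\alpha(\eta)}v^2+|\nabla\eta|^2\Bigr)\\
\le\int\phi^2d\mu(s)+C\|\phi\|_2^2+C(t-s)\E(\phi)+\int_s^t\!\int_\Gamma\phi^2|v_\Gamma| .
\end{multline}
If $r\le1$, $B_{2r}(x)\subset\Omega$ and $t>0$, then
\begin{equation}\label{morrey}
\mu(t)(B_r(x))\le C(r^{N-1}+r^N/t).
\end{equation}
These constants depend only on $N,\kappa,M,T$ and upper bounds for $|g|,|g_\Gamma|,\alpha',\alpha^{\pm1},\alpha_0^{\pm1}$ on $[0,1]$.
\end{keyLem}
\begin{proof}
Apply the chain rule for convex functionals \cite[Lemme 3.3]{Br} to $\mathrm{TV}_{1+\phi^2}$ and $\mathrm{TV}_1$. It shows that $\int\phi^2d\mu$ is absolutely continuous on $[0,T]$, with derivative $(\bm\xi_z[\phi^2],\bm v)$. By \eqref{divz} and Young's inequality, this derivative is at most
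\[
-\int_\Omega\frac{\alpha_0(\eta)}{2\alpha(\eta)}\phi^2v^2+C\int_\Omega(\phi^2|\nabla\eta|^2+|\nabla\phi|^2)+\int_\Gamma\phi^2|v_\Gamma| .
\]
Testing (S1) with $\phi^2\eta$, and using $\eta\,\alpha'(\eta)\ge0$, gives $\int_s^t\int_\Omega\phi^2|\nabla\eta|^2\le C\|\phi\|_2^2+C(t-s)\E(\phi)$. This proves \eqref{le}.

Let $\phi$ be a cut-off for $B_r(x)$, and $y:=r^{-N}\int\phi^2d\mu$. By \eqref{mu1}, $y^2\le Cr^{-N}\int\phi^2v^2+Cr^{-2}$. With $\ell:=\min\{t,r\}$, \eqref{le} therefore yields
\[
y(t)+c\int_s^ty^2\le y(s)+C_1/r\qquad(t-\ell\le s\le t).
\]
Suppose $y(t)\ge2C_1/r$. Then $J(s):=y(t)/2+c\int_s^ty^2\le y(s)$, so $(1/J)'\ge c$. Hence $2/y(t)=1/J(t)\ge c\ell$. In either case $y(t)\le C/\ell$, which gives \eqref{morrey}.
\end{proof}

\begin{keyLem}\label{KL3}
We have $\eta\in C((0,T]\times\Ob)$ and, for every $p<\infty$,
\begin{equation}\label{hold}
\|\eta(t+h)-\eta(t)\|_\infty\le C(h/t)^{1/16}\quad(0<h\le t/4),\qquad\loc{\nabla\eta}_{p,t}\le C/t .
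\end{equation}
\end{keyLem}
\begin{proof}
We may assume $p\ge4N$. The function $b(t):=\log(e+t^{-1}+\|v(t)\|_{2,\Omega})$ belongs to $L^q(0,T)$ for all $q<\infty$.

\emph{Step 1.} For a.e.\ $t$, all $x\in\R^N$ and $r\le1$, we claim that
\begin{equation}\label{morrey2}
\mu_r(x):=r^{-N}\mu(t)(B_r(x))\le C\,\frac{b(t)+\log(1/r)}r+\frac Ct .
\end{equation}
Let $\delta:=r^N(1+\|v(t)\|_{2,\Omega})^{-2}$. For $\varrho\le r$, the layer $B_r(x)\cap\Omega\cap\{\varrho\le d_\Gamma<2\varrho\}$ is covered by $C(r/\varrho)^{N-1}$ balls of radius $\varrho/2$ to which \eqref{morrey} applies. The part where $d_\Gamma\ge r$ needs boundedly many balls of radius $r/2$. Summing over dyadic $\varrho$, we see that $\{d_\Gamma\ge\delta\}$ contributes at most $Cr^{N-1}\log(2r/\delta)+Cr^N/t$ to $\mu(t)(B_r(x))$. For the rest, use \eqref{mu1} with $\varphi=\phi\,(1-d_\Gamma/2\delta)_+$, where $\phi$ is a cut-off for $B_r(x)$. This gives the bound $Cr^{N-1}+C\|v(t)\|_{2,\Omega}(\delta r^{N-1})^{1/2}\le Cr^{N-1}$, and \eqref{morrey2} follows.

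\emph{Step 2.} We next show that
\begin{equation}\label{Fest}
|\langle F(t),\varphi\rangle|\le Ct^{-1}\|\varphi\|_{1,\Omega}+Cb(t)\|\varphi\|_{W^{1,p'}(\Omega)}\qquad(\varphi\in Y).
\end{equation}
It suffices to bound $\int|\varphi|\,d\mu$. Extend $\varphi$ to $\R^N$ by reflection and cut-off, and put $R:=\min\{1,tb(t)\}$. Poincar\'e's inequality on the balls of radii $r=2^{-j}R$, $j\ge0$, gives at every Lebesgue point, hence $\mu$-a.e.,
\[
|\varphi(x)|\le CR^{-N}\int_{B_R(x)}|\varphi|+C\sum_rr^{1-N}\int_{B_r(x)}|\nabla\varphi| .
\]
Thus $\int|\varphi|\,d\mu\le C\|\mu_R\|_{L^\infty}\|\varphi\|_{1,\Omega}+C\sum_rr\|\mu_r\|_{L^p}\|\varphi\|_{W^{1,p'}(\Omega)}$. By \eqref{morrey2}, $\|\mu_R\|_{L^\infty}\le C/t+Cb$. Since $\|\mu_r\|_{L^1}\le C$ and $1/t\le b/r$, also $r\|\mu_r\|_{L^p}\le Cr^{1/p}(b+\log(1/r))$. Summation proves \eqref{Fest}.

\emph{Step 3.} By \eqref{mu1}, $F\in L^2(0,T;V_\varepsilon^*)$, so that
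\begin{equation}\label{duh}
\eta(t)=P_{t-t_0}\eta(t_0)+\int_{t_0}^tP_{t-s}F(s)\,ds .
\end{equation}
By duality, \eqref{Fest} and (P3) give $\|P_\tau F(s)\|_\infty\le C/s+Cb(s)\tau^{-3/4}$. Since $b\in L^8$, for $0<\ell\le t/2$ and $t\le t'\le t+\ell$ we get
\[
\|\eta(t')-P_{t'-t+\ell}\,\eta(t-\ell)\|_\infty\le C(\ell/t+\ell^{1/8}).
\]
Letting $\ell\downarrow0$ shows that $\eta(t)\in C(\Ob)$. By (P2), $\|\eta(t+h)-\eta(t)\|_\infty\le C(h/\ell+\ell/t+\ell^{1/8})$ for $h\le\ell$. The choice $\ell=\sqrt{ht}$ gives the first part of \eqref{hold}.

Finally, take $t_0=t/8$ in \eqref{duh}. By \eqref{Fest} and the Hahn--Banach theorem, $F=F_1+F_2$ on $(t_0,t)$, where $F_1$ is a bulk function with $|F_1|\le C/t$, and $F_2$ is bounded in $L^p(t_0,t;W^{1,p'}(\Omega)^*)$. Extend both by zero. Then $|\mathcal SF_1|\le C$, so (P5) and interpolation between $L^p$ and $W^{2,p}$ bound $\nabla\mathcal SF_1$ by $Ct^{-1/2}$ in $L^p(Q)$. Also $\nabla\mathcal SF_2$ is bounded in $L^p(Q)$. The first term of \eqref{duh} is handled by (P2). Hence $\loc{\nabla\eta}_{p,t}\le C/t+Ct^{-1/2-(N+2)/2p}\le C/t$.
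\end{proof}

The next key-lemma is independent of the system. Condition \eqref{markov} is the criterion of B\'enilan and Crandall \cite{BC} for complete accretivity. For quadratic $E$, maximal $L^p$-regularity is due to Lamberton \cite{La}. Our proof uses a splitting of Calder\'on--Zygmund type, produced by an obstacle problem and estimated in the manner of Brezis and Strauss \cite{BS}.

\begin{keyLem}[Nonlinear maximal regularity]\label{KLmax}
For each $3\le p<\infty$ there are $\delta_p,C_p>0$, depending only on $p$, with the following property. Let $(X,\nu)$ be a finite measure space. Let $E:L^2(\nu)\to[0,\infty]$ be convex and l.s.c., with $E(0)=0$ and
\begin{equation}\label{markov}
E(\psi-q(\psi-\tilde\psi))+E(\tilde\psi+q(\psi-\tilde\psi))\le E(\psi)+E(\tilde\psi)
\end{equation}
for all $\psi,\tilde\psi$ and all Lipschitz $q$ with $q(0)=0$ and $0\le q'\le1$. Let $y\in W^{1,2}(0,\ell;L^2(\nu))$ with $|y|\le M$, and let $0\le f\in L^p((0,\ell)\times X)$. Suppose that for a.e.\ $t$ there is $\xi\in\partial E(y(t))$ with $|y'+\xi|\le\delta_p|y'|+f$. Then
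\[
\int_{\ell/2}^\ell\int_X|y'|^p\,d\nu\,dt\le C_p\int_0^\ell\int_X\bigl(f^p+(M/\ell)^p\bigr)d\nu\,dt .
\]
\end{keyLem}
\begin{proof}
In this proof, norms and integrals refer to $\nu$. For $k>0$, let $S_k(s):=(|s|-k)_+\sgn s$ and
\[
E_k(y):=\inf_\psi\{E(\psi)+k\|y-\psi\|_1\}=\max_{|\zeta|\le k}\{(\zeta,y)-E^*(\zeta)\}.
\]
The equality is Fenchel duality. Note that $E^*\ge0=E^*(0)$, that $E_k\le E$ is convex and Lipschitz, and that every maximizer $\zeta$ belongs to $\partial E_k(y)$.

\emph{Step 1.} Fix $y$ with $|y|\le M$, and $\xi\in\partial E(y)$. By \eqref{markov} with $\tilde\psi=0$ and $q=S_M$, the infimum may be restricted to $|\psi|\le M$. Since $E(y)-E(\psi)\le(\xi,y-\psi)$, we get
\begin{equation}\label{gap}
0\le E(y)-E_k(y)\le2M\|S_k\xi\|_1 .
\end{equation}
We claim that some maximizer $\zeta$ satisfies
\begin{equation}\label{CZ}
(\xi-\zeta,\zeta)\ge0,\qquad\|\xi-\zeta\|_1\le2\|S_k\xi\|_1 .
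\end{equation}
For $\lambda>0$, let $\zeta_\lambda$ minimize $E^*(\zeta)-(\zeta,y)+\frac\lambda2\|\zeta-\xi\|_2^2+\frac1{2\lambda}\|S_k\zeta\|_2^2$, and put $\beta:=\xi-\zeta_\lambda$. The optimality condition says that $\zeta_\lambda\in\partial E(\psi)$, where
\[
y-\psi+\lambda\beta=S_k\zeta_\lambda/\lambda .
\]
By \eqref{markov} and the definition of subgradients, $(\beta,q(y-\psi))\ge0$ for all admissible $q$. Hence $(\beta,y-\psi)\ge0$, so $(\beta,S_k\zeta_\lambda)\ge0$. By approximation, also $(\beta,\sgn(y-\psi))\ge0$. If $\sigma$ is any measurable section of $\Sgn(S_k\zeta_\lambda)=\Sgn(y-\psi+\lambda\beta)$, then $\beta\sigma\ge\beta\sgn(y-\psi)$ pointwise, by monotonicity. Therefore $(\beta,\sigma)\ge0$.

The choice $\sigma=(\zeta_\lambda-S_k\zeta_\lambda)/k$ now gives $(\beta,\zeta_\lambda)\ge0$. The choice $\sigma=\sgn\zeta_\lambda$ on $\{|\zeta_\lambda|>k\}$, and $\sigma=-\sgn\beta$ elsewhere, gives
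\[
\|\beta\|_1\le\int(|\beta|+\beta\sigma)=2\int_{\{|\zeta_\lambda|>k\}}(\beta\sgn\zeta_\lambda)_+\le2\|S_k\xi\|_1 .
\]
So $\zeta_\lambda$ satisfies \eqref{CZ}, and $\|\zeta_\lambda\|_2\le\|\xi\|_2$. Let $\zeta$ be a weak limit point as $\lambda\downarrow0$. Comparison with competitors bounded by $k$ shows that $\|S_k\zeta_\lambda\|_2\to0$ and that $\zeta$ is a maximizer. Both inequalities in \eqref{CZ} pass to the weak limit.

\emph{Step 2.} Put $R_k(t):=(E-E_k)(y(t))$ and $e:=y'+\xi$. By \cite[Lemme 3.3]{Br}, $R_k$ is absolutely continuous, and $R_k'=(\xi-\zeta,y')$ a.e. For $0<\vartheta<1$, \eqref{CZ} gives
\[
R_k'\le-\|\xi-\zeta\|_2^2+(\xi-\zeta,e)\le-\tfrac12\|\xi-\zeta\|_2^2+\vartheta k\|\xi-\zeta\|_1+\tfrac12\|S_{\vartheta k}e\|_2^2 .
\]
Since $|\xi-\zeta|\ge|S_k\xi|$, it follows that
\begin{equation}\label{Rk}
R_k'+\tfrac12\|S_k\xi\|_2^2\le2\vartheta k\|S_k\xi\|_1+\tfrac12\|S_{\vartheta k}e\|_2^2 .
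\end{equation}
Fix $K>0$, and set $\Psi(s):=s^2\min\{|s|,K\}^{p-2}$ and $R:=\int_0^KR_k\,k^{p-3}dk$. Elementary integration shows that
\begin{align*}
\int_0^K|S_ks|^2k^{p-3}dk&\ge c_p\Psi(s),&\int_0^K|S_ks|\,k^{p-2}dk&\le\Psi(s),\\
\int_0^K|S_{\vartheta k}s|^2k^{p-3}dk&\le\vartheta^{2-p}\Psi(s),&\int_0^K|S_ks|\,k^{p-3}dk&\le\Psi(s)/|s| .
\end{align*}
With $\vartheta$ small, \eqref{Rk} yields $R'+3c\int\Psi(\xi)\le C\int\Psi(e)$, where $c,C$ depend only on $p$. If $\delta_p\le1/2$, then $|y'|\le2|\xi|+2f$ and $\Psi(e)\le C\delta_p^2\Psi(\xi)+Cf^p$. For small $\delta_p$, we obtain
\[
R'+2c\int\Psi(\xi)\le C\int f^p .
\]
By \eqref{gap}, distinguishing whether $|\xi|\ge2pM/(ct)$ or not,
\[
\frac ptR\le\frac{2pM}t\int\frac{\Psi(\xi)}{|\xi|}\le c\int\Psi(\xi)+C\int(M/t)^p .
\]
Add these two inequalities, and use $\Psi(y')\le C\Psi(\xi)+Cf^p$:
\[
\bigl((t/\ell)^pR\bigr)'+c'(t/\ell)^p\int\Psi(y')\le C\int\bigl(f^p+(M/\ell)^p\bigr).
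\]
Integrate over $(0,\ell)$ and let $K\to\infty$.
\end{proof}

\begin{rem}\label{Rmarkov}
The Dirichlet integral on $\Gamma$ and $\mathrm{TV}_\rho$ satisfy \eqref{markov}. For Sobolev functions, the gradients of the two new functions are pointwise complementary convex combinations of the old gradients, and the same is true of the differences $\psi|_\Gamma-\psi_\Gamma$. The case of $BV$ follows by strict approximation and lower semi-continuity.
\end{rem}

\section{Estimates of time-derivatives}

We consider the following conditions on the initial data.
\begin{description}
\item[(R1)] $t\|LP_t\eta_0\|_\infty\to0$ as $t\downarrow0$.
\item[(R2)] $\sup_x\mu(0)(B_r(x))=o(r^{N-2})$ as $r\downarrow0$.
\item[(R3)] $\theta_{\Gamma,0}\in C^\gamma(\Gamma)$ for some $0<\gamma<1$.
\end{description}
The symbol $\omega(t)$ denotes various nondecreasing functions tending to $0$ as $t\downarrow0$. They depend only on the same quantities as $C$, the rates in (R1) and (R2), and the exponent and norm in (R3).

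\begin{thm}\label{T1}
Assume (R1)--(R3). There is $T_0>0$, depending on the same quantities as $\omega$, such that for every $p<\infty$ and $t\le T_0$,
\[
\|\partial_t\eta\|_{L^\infty(I_t\times\Ob)}+\loc\Xi_{p,t}\le\frac{\omega(t)}t,\qquad\|v_\Gamma\|_{L^p(I_t\times\Gamma)}\le Ct^{\frac1p-1+\frac\gamma2}.
\]
\end{thm}

The proof needs two lemmas. It suffices to treat large $p$.

\begin{lem}\label{L1}
Every solution satisfies $\bm v\in L^p((\tau,T)\times\Ob)$ for all $\tau>0$ and $p<\infty$. Under (R3), the bound for $v_\Gamma$ in Theorem \ref{T1} holds, and $\loc v_{p,t}\le C/t$.
\end{lem}
\begin{proof}
By \eqref{hold}, there is $\sigma>0$, independent of $t$, with the following property. On each interval $J\subset[t/8,t]$ of length $\ell=\sigma t$, the functions $\alpha_{\Gamma,0}(\eta_\Gamma)$ and $\alpha_0(\eta)/\alpha(\eta)$ differ from their values $\bar a_\Gamma$ and $\bar a$ at the left endpoint by at most $\delta_p\bar a_\Gamma$ and $\delta_p\bar a$. The second halves of boundedly many such intervals cover $I_t$.

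\emph{The boundary.} Apply Key-Lemma \ref{KLmax} on $J$, with $d\nu=\bar a_\Gamma\,d\Gamma$ and $E=\frac{\kappa_\Gamma^2}2\int_\Gamma|\nabla_\Gamma\cdot|^2$. By \eqref{flux}, we can take $y=\theta_\Gamma$ and $f=C$. Thus $v_\Gamma\in L^p(I_t\times\Gamma)$.

Under (R3), choose a smooth $\psi$ with $\|\theta_{\Gamma,0}-\psi\|_{\infty,\Gamma}+t\|\Delta_\Gamma\psi\|_{\infty,\Gamma}\le Ct^{\gamma/2}$. Then $y:=\theta_\Gamma-\psi$ satisfies
\[
|\alpha_{\Gamma,0}(\eta_\Gamma)\partial_ty-\kappa_\Gamma^2\Delta_\Gamma y|\le Ct^{\gamma/2-1}.
\]
The maximum principle gives $|y|\le Ct^{\gamma/2}$ up to time $t$. (It is valid for this linear equation with a measurable coefficient: testing with $\partial_ty$ gives a priori bounds and uniqueness in the class $\partial_ty,\Delta_\Gamma y\in L^2$, so $y$ is the weak limit of solutions with smoothed coefficient and data.) Key-Lemma \ref{KLmax}, applied to this $y$, gives the asserted bound.

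\emph{The bulk.} Fix $x\in\Ob$, and let $\rho:=e^{-|\cdot-x|/\sqrt t}$. Apply Key-Lemma \ref{KLmax} to $y=\bm\theta$, with
\[
E=\mathrm{TV}_\rho,\qquad d\nu=\rho\,\bar a\,dx+\sqrt t\,\rho\,d\Gamma,\qquad\nu(\Ob)\le Ct^{N/2}.
\]
By Fact \ref{F1}, $\bigl[-\dv(\rho z)/(\rho\bar a),\,t^{-1/2}[z\cdot n_\Gamma]\bigr]$ is a subgradient in $L^2(\nu)$. By \eqref{divz}, we can take $f=C(|\nabla\eta|+t^{-1/2})$ in $\Omega$, and $f=|v_\Gamma|+t^{-1/2}$ on $\Gamma$. Using \eqref{hold} on $I_t$ and $I_{t/2}$, we obtain
\[
\int_{I_t}\int_\Omega\rho\,|v|^p\le Ct^{1+N/2-p}+C\int_{t/8}^t\int_\Gamma|v_\Gamma|^p .
\]
This is finite. Under (R3), the last term is at most $Ct^{1-p+p\gamma/2}$, which suffices when $p\gamma\ge N$.
\end{proof}

For a given $t$, a \emph{backward kernel} is a function $\varphi(s)=P_{t-s}f$ with $0\le f\in L^\infty(m)$ and $\|f\|_1=1$. By (P4) and \eqref{cover},
\begin{equation}\label{pot}
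\int_{I_t}\int_\Omega|k|\,\varphi\le Ct\loc k_{p,t}\qquad(p\ge4N)
\end{equation}
for every function $k$. Let $U(t)$ be the supremum of $\int_0^t\int\varphi(s)\,d(m+\mu(s))\,ds$ over all backward kernels.

\begin{lem}\label{L2}
Under (R2) and (R3), we have $\loc\Xi_{p,t}\le\omega(t)/t$ and $U(t)\le\omega(t)$.
\end{lem}
\begin{proof}
By Lemma \ref{L1} and \eqref{cover}, $\|\bm v\|_{L^{2p}(I_t\times\Ob)}\le Ct^{1/2p-1}$. Interpolation with $\bm v\in L^2(0,T;H)$ gives $\int_{I_t}\|\bm v\|_p\le Ct^\vartheta$ for some $\vartheta>0$. Summing over the intervals $I_{4^{-j}t}$,
\begin{equation}\label{vint}
\int_0^t\|\bm v(s)\|_p\,ds\le Ct^\vartheta .
\end{equation}
Use \eqref{le} on $[0,t]$, with a cut-off for $B_r(x)$ and $r=\sqrt t$. For $p\ge N$, we get
\begin{equation}\label{small}
\int_0^t\int_{\Omega\cap B_r(x)}\Xi^2\le C\mu(0)(B_{2r}(x))+Cr^{N-1}+Cr^{(N-1)/p'}\le\omega(t)\,r^{N-2}.
\end{equation}
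Thus $\loc\Xi_{2,t}\le\omega(t)/t$. Interpolation with $\loc\Xi_{2p,t}\le C/t$ proves the first assertion.

By \eqref{mu1} and (P3), $U(t)\le Ct^{1/4}+C\sup_\varphi\int_0^t\int_\Omega|v|\varphi$. The integral over $I_t$ is at most $\omega(t)$, by \eqref{pot}. By (P4), the integral over $(0,t/4)$ is at most
\[
Ct^{-N/2}\sup_x\int_0^t\int_{\Omega\cap B_{\sqrt t}(x)}|v|+C\int_0^t\|v\|_{p,\Omega},
\]
and this is at most $\omega(t)$, by \eqref{small} and \eqref{vint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Only the bound for $\partial_t\eta$ remains. Write $\delta_hf(s):=f(s)-f(s-h)$ and $\lambda_h(t):=t\|\delta_h\eta(t)\|_\infty/h$. Clearly $\lambda_h\le8$ on $[h,8h]$.

Let $t\ge8h$. Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ for $s\le t/4$, $\chi=1$ for $s\ge t/2$, and $|\chi'|\le C/t$. For $t'\in[t-h,t]$,
\[
\eta(t')=P_{t'}\eta_0+P_{t'-3t/4}\int_0^{t/2}(1-\chi(s))P_{3t/4-s}F(s)\,ds+\mathcal S(\chi F)(t').
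\]
The middle integral is bounded by $CU(3t/4)$. By (R1) and (P2), the first two terms have $t'$-derivatives bounded by $\omega(t)/t$. The difference $\delta_h$ of the third term equals $\mathcal S(\delta_h(\chi F))(t)$. We estimate it by pairing
\[
\delta_h(\chi F)=(\delta_h\chi)F-\chi(\cdot-h)\bigl(\delta_h\bm g(\eta)+(\delta_h\alpha'(\eta))\,\mu+\alpha'(\eta(\cdot-h))\,\delta_h\mu\bigr)
\]
with a backward kernel $\varphi$. The term $(\delta_h\chi)F$ contributes at most $C(h/t)U(t)$. The next two terms contribute at most $CU(t)\sup_{I_t}\|\delta_h\eta\|_\infty$. By \eqref{mu2}, the last contributes at most
\[
C\int_{t/4+h}^t\Bigl(\|\delta_h\bm\theta\|_p\,\|\varphi\|_{W^{1,p'}(\Omega)}+\int_\Omega|\delta_h\theta|\,\bigl(\Xi(s)+\Xi(s-h)\bigr)\varphi\,dx\Bigr)ds .
\]
Here $\delta_h\bm\theta/h$ is an average of time-translates of $\bm v$ within $I_t$. By (P3), Lemma \ref{L1} and \eqref{pot}, the expression is at most $Cht^{-3/4}+Cht\loc\Xi_{2p,t}^2\le h\,\omega(t)/t$. Altogether,
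\[
\lambda_h(t)\le\omega(t)\Bigl(1+\sup_{I_t}\lambda_h\Bigr)\qquad(t\ge8h).
\]
Choose $T_0$ with $\omega(T_0)\le1/2$. Since $\lambda_h$ is bounded, it follows that $\lambda_h\le8$ on $[h,T_0]$, and then that $\lambda_h\le9\omega$ on $[8h,T_0]$. Let $h\downarrow0$.
\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Main Theorem \ref{M1}}
\textbf{Verification of (A).} Let $s$ be a time at which (S1) and \eqref{flux} hold, and let $t\in[0,T]$. Put $w:=\eta(t)-\eta(s)$, $\bm u:=\bm\theta(t)-\bm\theta(s)$, and $\beta:=\alpha(\eta(t))-\alpha(\eta(s))\ge\alpha'(\eta(s))w$. By Fact \ref{F1}, with $z=z(s)$,
\[
\int\alpha(\eta(t))\,d\mu(t)-\int\alpha(\eta(s))\,d\mu(s)\ge\int\beta\,d\mu(s)+(\bm\xi_z[\alpha(\eta(s))]+\bm\xi_z[\beta],\bm u).
\]
Moreover,
\begin{equation}\label{xib}
|\bm\xi_z[\beta]|\le C(|\nabla w|+\Xi(s)|w|)\ \text{ in }\Omega,\qquad|\bm\xi_z[\beta]|\le C|w|\ \text{ on }\Gamma .
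\end{equation}
Expand the other terms of $\Fe$, use (S1) and \eqref{flux}, and absorb $\nabla w$ into $\frac12\E(w)$. This gives
\begin{multline}\label{slope}
\Fe(t)-\Fe(s)\ge-(\partial_t\eta(s),w)-(\bm a(\eta(s))\bm v(s),\bm u)\\
-C\bigl(\|w\|_2^2+\|\bm u\|_2^2+\|\Xi(s)u\|_{2,\Omega}\|w\|_2\bigr).
\end{multline}
Regard the trajectory as a compact metric subspace of $H^2$. The functional $\Fe$ is l.s.c.\ on it, by \cite[Key-Lemma 3]{NS}. Since $w$ and $\bm u$ are bounded, \eqref{slope} bounds its global slope $\sup_{y\ne x}(\Fe(x)-\Fe(y))_+/|x-y|$ at $x=[\eta(s),\bm\theta(s)]$ by a function in $L^2(0,T)$. The global slope of an l.s.c.\ functional is a strong upper gradient \cite[Theorem 1.2.5]{AGS}. Hence $t\mapsto\Fe(t)$ is absolutely continuous on $[0,T]$.

By dominated convergence, $\|\Xi(s)u\|_{2,\Omega}\to0$ as $t\to s$. Dividing \eqref{slope} by $t-s$, and letting $t\to s$ from both sides, identifies $\Fe'(s)$ for a.e.\ $s$. This proves (A).

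\medskip\noindent
\textbf{Verification of (B).} The continuity and the $L^p$-bounds are contained in Key-Lemma \ref{KL3} and Lemma \ref{L1}. Let $t\ge\tau$ and $r^2\le\min\{1,\tau/2\}$. Since $\bm v\in L^p$ with $p\ge N+2$, there is $s\in(t-r^2,t)$ at which \eqref{mu1} holds and $\int_{\Omega\cap B_{2r}(x)}|v(s)|\le Cr^{N-1}$. Also $\int_s^t\int_{\Gamma\cap B_{2r}(x)}|v_\Gamma|\le Cr^{N-1}$. So \eqref{mu1} and \eqref{le} give $\mu(t)(B_r(x))\le C_\tau r^{N-1}$. For larger $r$ this bound is trivial.

By \eqref{flux}, both $\partial_t\theta_\Gamma$ and $\Delta_\Gamma\theta_\Gamma$ belong to every $L^p((\tau,T)\times\Gamma)$. Hence $\theta_\Gamma(t)$ is bounded in $C^{1/2}(\Gamma)$ for $t\ge\tau$. Also, $\eta([\tau,T])$ is compact in $C(\Ob)$. In view of (P2), we conclude:
\begin{equation}\label{restart}
[\eta(t_*),\bm\theta(t_*)]\text{ satisfies (R1)--(R3), uniformly for }t_*\in[\tau,T].
\end{equation}
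Theorem \ref{T1}, started at these times, bounds $\partial_t\eta$ on $(2\tau,T)\times\Ob$. As $\tau$ is arbitrary, (B) follows.\qed

\medskip
The energy identity yields the following compactness property.

\begin{lem}\label{L3}
Let $[\eta_n,\bm\theta_n]$ be solutions, with the same coefficients and $r_0,r_1$, whose initial data have bounded free-energy and converge in $H^2$. Then a subsequence converges in $C([0,T];H^2)$ to a solution with the limiting data.
\end{lem}
\begin{proof}
By (A) and Ascoli's theorem, a subsequence converges to a pair $[\eta,\bm\theta]$ satisfying (S0). By \eqref{divz}, we may assume that $z_n\to z$ and $[z_n\cdot n_\Gamma]\to[z\cdot n_\Gamma]$ weakly-$*$ in $L^\infty$, and $\dv z_n\to\dv z$ weakly in $L^2(Q)$.

Suppose that $\varphi_n\to\varphi$ in $L^2(0,T;H)$, boundedly in $L^\infty(Q)\cap L^2(0,T;H^1(\Omega))$. Then $\varphi_nz_n\to\varphi z$ weakly, with bounded divergence in $L^2(Q)$. So $\bm\xi_{z_n}[\varphi_n]\to\bm\xi_z[\varphi]$ weakly in $L^2(0,T;H)$, and
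\[
\int_0^T\!\!\int\varphi_n\,d\mu_n\,dt=\int_0^T(\bm\xi_{z_n}[\varphi_n],\bm\theta_n)\,dt\to\int_0^T(\bm\xi_z[\varphi],\bm\theta)\,dt .
\]
For $\varphi_n=1$, lower semi-continuity shows that $z(t)$ calibrates $\bm\theta(t)$ for a.e.\ $t$. The limit above therefore equals $\int_0^T\int\varphi\,d\mu\,dt$. Taking $\varphi_n=\alpha(\eta_n)$, we pass to the limit in \eqref{flux}. Taking $\varphi_n=\psi\,\alpha'(\eta_n)$ with a test function $\psi$, we pass to the limit in (S1).
\end{proof}

\subsection{Proof of Main Theorem \ref{M2}}
\textbf{Step 1: local uniqueness under (R1)--(R3).} Consider two solutions with the same data. Put
\[
w:=\eta_1-\eta_2,\quad\bm u:=\bm\theta_1-\bm\theta_2,\quad\Xi:=\Xi_1+\Xi_2,\quad y:=\|w\|_2^2+(\bm a(\eta_1)\bm u,\bm u).
\]
Since $w,\bm u\in W^{1,2}(0,T;H)$ vanish at $0$, we have $y(t)=o(t)$. As in Nagumo's uniqueness criterion, it suffices to prove that
\begin{equation}\label{nag}
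y^*:=\sup_{I_t}y\le2y(t/4)\quad\text{for all small }t,
\end{equation}
for then $y(t)\le2^ny(4^{-n}t)\to0$.

By Fact \ref{F1}, $(\bm\xi_{z_1}[\alpha(\eta_1)]-\bm\xi_{z_2}[\alpha(\eta_1)],\bm u)\ge0$. Subtracting the equations \eqref{flux} therefore gives
\[
(\bm a(\eta_1)\partial_t\bm u,\bm u)\le-\bigl((\bm a(\eta_1)-\bm a(\eta_2))\bm v_2+\bm\xi_{z_2}[\alpha(\eta_1)-\alpha(\eta_2)],\bm u\bigr).
\]
Estimating as in \eqref{xib}, and using Theorem \ref{T1}, we get on $I_t$
\begin{gather}
\frac d{ds}(\bm a(\eta_1)\bm u,\bm u)\le\frac{\omega(t)}t\,y+C\mathcal R,\label{du}\\
\mathcal R:=\|\bm u\|_2\bigl(\|\nabla w\|_{2,\Omega}+t^{-1/2}\|w\|_2+\|\Xi w\|_{2,\Omega}+\|v_{2,\Gamma}w\|_{2,\Gamma}\bigr).\notag
\end{gather}
Next, test the difference of the equations (S1) with $\chi^2w$, for a smooth $\chi$. The term $\int\chi^2w(\alpha'(\eta_1)-\alpha'(\eta_2))\,d\mu_1$ is nonnegative. Applying \eqref{mu2} to $\varphi=\chi^2w\,\alpha'(\eta_2)$, we obtain
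\begin{multline}\label{dw}
\frac12\frac d{ds}\|\chi w\|_2^2+\E(\chi w)\le C\int(\chi^2+|\nabla\chi|^2)w^2\,dm\\
+C\int_\Omega|u|\bigl(|\nabla(\chi^2w)|+\chi^2\Xi|w|\bigr)+C\int_\Gamma\chi^2|u_\Gamma||w| .
\end{multline}
Choose smooth $\chi_j$ with $\sum_j\chi_j^2=1$ and $|\nabla\chi_j|\le C/\sqrt t$, supported in balls of radius $\sqrt t$ with bounded overlap. Put
\[
X_j:=\sup_{I_t}\|\chi_jw\|_2^2+\int_{I_t}\E(\chi_jw),\qquad X:=\sum_jX_j\ \ge\ \sup_{I_t}\|w\|_2^2+\int_{I_t}\E(w).
\]
Summing \eqref{dw} over $\chi=\chi_j$ gives the first inequality below. Adding \eqref{du} to \eqref{dw} with $\chi=1$ gives the second:
\begin{equation}\label{Xy}
X\le Cy^*+C\int_{I_t}\mathcal R,\qquad y^*\le y(t/4)+\omega(t)y^*+C\int_{I_t}\mathcal R .
\end{equation}

The parabolic Sobolev inequality gives $\|\chi_jw\|^2_{L^{2+4/N}(I_t\times\Omega)}\le CX_j$. Hence
\[
\int_{I_t}\|\Xi w\|_{2,\Omega}^2\le Ct\loc\Xi_{N+2,t}^2\sum_jX_j\le\frac{\omega(t)}tX .
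\]
Take $p$ so large that $\vartheta:=2N/p<\gamma/2$. The embedding $V_\varepsilon\subset L^{2N/(N-1)}(m)$ gives $\|w\|_{2p/(p-2)}\le C\|w\|_2^{1-\vartheta}\|w\|_{V_\varepsilon}^\vartheta$. Hence
\[
\int_{I_t}\|v_{2,\Gamma}w\|_{2,\Gamma}^2\le C\|v_{2,\Gamma}\|_{L^p(I_t\times\Gamma)}^2\,t^{1-2/p-\vartheta}X\le Ct^{\gamma/2-1}X .
\]
It follows that $\int_{I_t}\mathcal R\le\omega(t)\sqrt{y^*X}$. Now \eqref{Xy} gives first $X\le Cy^*$, and then \eqref{nag}.

\medskip\noindent
\textbf{Step 2: verification of (C).} The set of positive times at which two solutions coincide is closed in $(0,T]$. By \eqref{restart} and Step 1, it contains a right neighborhood of each of its points other than $T$. This proves (C).

\medskip\noindent
\textbf{Step 3: verification of (D).} By Step 1, (C) and Lemma \ref{L3}, it suffices to deduce (R1)--(R3) from (A6).

Let $N=2$. Then $\mu(0)$ is a finite measure without atoms, and $H^1(\Gamma)\subset C^{1/2}(\Gamma)$. This gives (R2) and (R3). Since $\eta_0\in D(L^{1/2})$, (P1) and the spectral theorem give $t\|LP_t\eta_0\|_\infty\le Ct^{1/2}\|LP_{t/2}\eta_0\|_2\to0$.

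Let $N\ge3$. Then (R2) and (R3) are immediate, and (P2) gives (R1) if $\eta_0\in C(\Ob)$. Otherwise, subtract from $\eta_0$ a continuous extension of $\eta_{\Gamma,0}$. It suffices to prove (R1) for the remainder $f$, which is bounded and vanishes on $\Gamma$. Since $\mathfrak m(r)\to0$, the Poincar\'e and trace inequalities show that two quantities tend to $0$ uniformly as $r\downarrow0$: the mean oscillation of $f$ on interior balls of radius $r$, and the mean of $|f|$ on $\Omega\cap B_r(x)$ for $x\in\Gamma$. Let $f_r\in C_c^\infty(\Omega)$ be the mollification of $f1_{\{d_\Gamma>2r\}}$ at scale $r$. Then
\[
r^2\|\Delta f_r\|_\infty+\sup_xr^{-N}\int_{\Omega\cap B_r(x)}|f-f_r|\to0 .
\]
With $r=\sqrt t$, (P2) and (P4) give
\[
t\|LP_tf\|_\infty\le\kappa^2t\|\Delta f_r\|_\infty+C\sup G_{t/2}|f-f_r|+C\|f-f_r\|_{p,\Omega}\to0 .
\]
This completes the proof.\qed

\subsection{Proof of Main Theorem \ref{M3}}

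We use data that repeat one pattern at all small scales; compare the role of scale-invariant data in the non-uniqueness scenario of \cite{JS}. The angle $\theta_0$ oscillates in a sequence of thin spherical shells shrinking to a point. Each shell surrounds a bump of $\eta_0$, which temporarily raises $\eta$ on the shell. If $\eta$ passes a threshold, then $\alpha_0$ becomes small and the oscillation is erased. If the next smaller shell still oscillates, it lowers $\eta$ just enough to prevent this. Thus both states, frozen and erased, propagate from small scales to large ones.

We assume that $B_{4R}\subset\Omega$ with $R\le1$, where $B_r:=B_r(0)$.

\medskip\noindent
\textbf{Step 1: the pattern.} Fix a radial $h\in C_c^\infty(B_{1/2};[0,1])$, $h\not\equiv0$. Let $\Phi_h(s)$ be the value of $G_sh$ on the unit sphere, and let $4q:=\max\Phi_h$. Choose $0<s_0<s_1$ such that $\Phi_h\le q$ outside $(s_0,s_1)$. Let $\sigma$ be the uniform measure on the unit sphere, of mass $c_0\in(0,1]$ so small that $\int_0^\infty G_s\sigma\,ds\le q$. Let $\Phi(s)$ be the value on the unit sphere of $G_sh-\int_0^sG_{s'}\sigma\,ds'$. Its maximum $\Phi_*\ge3q$ is attained at some $s_*\in(s_0,s_1)$.

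Let $K:=\{x:||x|-1|\le\ell\}$ with $\ell<1/2$. Let $\varrho\ge0$ be smooth, radial, of mass $c_0$, and supported in the interior of $K$. For a vector $e$ with $\Lambda:=|e|\ge8$, for $\lambda\le1/8$, and for $j\in\mathbb Z$, put
\[
K_j:=\lambda^j(e+K),\qquad h_j(x):=h(\lambda^{-j}x-e),\qquad\varrho_j(x):=\lambda^{-2j}\varrho(\lambda^{-j}x-e).
\]
The masses of $h_j$ and $\varrho_j$ are $C\lambda^{jN}$ and $c_0\lambda^{j(N-2)}$. For $j\ne0$, their supports have distance at least $\frac\Lambda2\max\{1,\lambda^j\}$ from $K_0$. The Gauss kernel is at most $C\min\{|x|^{-N},s|x|^{-N-2}\}$. So we can fix $\Lambda$, independently of $\lambda$ and $\ell$, such that
\begin{equation}\label{c1}
\sum_{j\ne0}G_sh_j\le q/2\quad\text{on }K_0,\text{ for }s\le s_1\lambda^{-2}.
\end{equation}
Let $C_1$ bound the Gauss kernel for $|x|\ge\Lambda/2$ and all times. By Gaussian decay and positivity, there are $C_2,c_1>0$, independent of $\lambda$ and $\ell$, such that on $K_0$, for $s\le s_1$,
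\begin{gather}
\sum_{j\ne0}G_sh_j+\sum_{j<0}\int_0^{s_1}G_{s'}\varrho_j\,ds'+3C_1s_1\lambda^N\le C_2\lambda^N,\label{c2}\\
\int_0^{s_0}G_{s'}\varrho_1\,ds'\ge c_1\lambda^{N-2}=:6d.\label{c3}
\end{gather}
Fix $\lambda$ so small that $C_2\lambda^N\le d/2$ and $3d<q$. The heat potentials of spheres are continuous in the point and the radius. So we can then fix $\ell$ and $\varrho$ such that on $K_0$, for $s\le s_1\lambda^{-2}$,
\begin{equation}\label{c4}
|G_sh_0-\Phi_h(s)|+\Bigl|G_sh_0-\int_0^sG_{s'}\varrho_0\,ds'-\Phi(s)\Bigr|\le d/2 .
\end{equation}

\noindent
\textbf{Step 2: coefficients and data.} A large constant $A$, and then a small constant $\varsigma\le1/2$, will be fixed below. Write $\Theta:=(\eta-\frac12)/\varsigma$. Let $\alpha:=1+\varsigma\beta$, where $\beta$ is smooth, even and convex, $\beta(0)=0$, and $\beta'=1$ on $[\frac14,\infty)$. Thus $1\le\alpha\le2$ on $[0,1]$. Let $\alpha_0:\R\to[1/A,A]$ be smooth, with
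\[
\alpha_0(\eta)=A\ \text{ if }\Theta\le\Phi_*-3d,\qquad\alpha_0(\eta)=1/A\ \text{ if }\Theta\ge\Phi_*-2d .
\]
Choose $k_1$ with $2\Lambda\lambda^{k_1}\le R/4$, and define $\theta_{\Gamma,0}:=0$ and
\[
\eta_0:=\frac12+\varsigma\sum_{k\ge k_1}h_k,\qquad\theta_0:=\frac\pi2\sum_{k\ge k_1}\lambda^{2k}\varrho_k(x)\,\sgn\sin(\lambda^{-2k}x_1).
\]
We take $r_1=-r_0=\frac\pi2\max\varrho$. The variation of the $k$-th term of $\theta_0$ consists of jumps of size $\pi\lambda^{2k}\varrho_k$ on hyperplanes with spacing $\pi\lambda^{2k}$, and of a density $O(\lambda^{-k})$ on $K_k$. So the $k$-th terms contribute at most $C\min\{r,\lambda^k\}^{N-2}$ to the energy in a ball of radius $r$. Such a ball meets boundedly many supports with $\lambda^k>r$. As $N\ge3$, (A5) holds and $\mathfrak m$ is bounded.

For $n>k_1$ we use two truncations. In \emph{type E}, both sums run over $k\le n$. In \emph{type F}, we additionally omit the last bump $h_n$. Both converge to $[\eta_0,\bm\theta_0]$ in $H^2$, with uniformly bounded $\mathfrak m$ and free-energy. For each truncation, take any solution.

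By Key-Lemma \ref{KL2}, the restriction $\mu^R(t)$ of $\mu(t)$ to $B_R$ gives each ball of radius $r$ a mass at most $C\min\{r^{N-2},r^{N-1}+r^N/t\}$. Hence
\begin{equation}\label{Gmu}
G_\tau\mu^R(s)\le C\min\{\tau^{-1},\tau^{-1/2}+s^{-1}\},\qquad\int_0^tG_{t-s}\mu^R(s)\,ds\le C_*,
\end{equation}
where the constants depend on $A$, but not on $\varsigma$ or $n$. We require $\varsigma C_*\le1/8$.

Let $\chi\in C_c^\infty(B_R;[0,1])$ equal $1$ on $B_{3R/4}$, and apply Duhamel's formula on $\R^N$ to $\chi\eta$. The commutator $\kappa^2(\eta\Delta\chi-2\dv(\eta\nabla\chi))$ contributes $O(t)$ on $B_{R/2}$. Thus, uniformly in $n$,
\begin{equation}\label{rep}
\Theta(t)=G_t\Theta(0)-\int_0^tG_{t-s}\bigl(\chi\beta'(\eta)\mu\bigr)(s)\,ds+O(t/\varsigma)\quad\text{on }B_{R/2}.
\end{equation}
By \eqref{Gmu}, for small $t$ we have $\eta\ge1/4$, and so $\chi\beta'(\eta)=1$, on $B_{R/2}$.

\medskip\noindent
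\textbf{Step 3: rescaling.} For $k\le n$, put
\[
[\hat\Theta,\hat\theta](s,x):=[\Theta,\theta](\lambda^{2k}s,\lambda^kx),\qquad\hat\mu(s)(B):=\lambda^{k(2-N)}\mu(\lambda^{2k}s)(\lambda^kB).
\]
Consider any sequence of pairs $k\le n$ with $k\to\infty$. Below, $o(1)$ refers to this limit with $A,\varsigma$ fixed, whereas constants $C'$ are \emph{independent of $A$ and $\varsigma$}. For $\phi\in C_c^\infty(\R^N)$ and $0\le s\le s'\le s_1$, \eqref{le}, \eqref{mu1} and the form of the data give
\begin{gather}
\int\phi^2d\hat\mu(s')+\frac14\int_s^{s'}\!\!\int\phi^2\alpha_0|\partial_s\hat\theta|^2\le\int\phi^2d\hat\mu(s)+o(1),\label{b1}\\
\int\phi^2d\hat\mu(s)\le C'\int\phi^2\alpha_0|\partial_s\hat\theta(s)|+o(1)\quad\text{for a.e.\ }s,\label{b2}\\
\int\phi^2d\hat\mu(0)\le\int\phi^2\sum_{j\in\mathbb Z}\varrho_j+o(1).\label{b3}
\end{gather}
Along a subsequence, $\hat\mu(s)\,ds$ therefore converges vaguely to $\nu(s,x)\,dx\,ds$, with $0\le\nu\le\sum_j\varrho_j$. Moreover,
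\begin{equation}\label{b4}
\hat\Theta(s)=G_s\hat\Theta(0)-\int_0^sG_{s-s'}\nu(s')\,ds'+o(1)\quad\text{uniformly on }[s_0,s_1]\times K_0 .
\end{equation}
Indeed, in the rescaled form of \eqref{rep}, the times $s'\in(s-\tau,s)$ contribute $O(\sqrt\tau)$ by \eqref{Gmu}. On the remaining times the kernel is smooth, and its tails are uniformly small, because balls of radius $r$ have mass at most $Cr^{N-2}$.

\medskip\noindent
\textbf{Step 4: type F stays frozen.} We claim that there is $k_0$ such that, for type F and $k_0\le k\le n$,
\[
(\mathrm F_k)\qquad\hat\Theta\le\Phi_*-3d\quad\text{on }(0,s_1\lambda^{-2}]\times K_0 .
\]
By \eqref{rep}, $\hat\Theta\le G_s\hat\Theta(0)+o(1)$ there. For large $k$, \eqref{c1} and \eqref{c4} thus give $\hat\Theta<2q<\Phi_*-3d$ when $s\notin(s_0,s_1)$. If $k=n$, the bump $h_0$ is absent, and this bound holds for all $s\le s_1\lambda^{-2}$.

So if the claim is false, there is a sequence $k\to\infty$, $k<n$, for which $(\mathrm F_{k+1})$ holds and $(\mathrm F_k)$ fails. Let $\bar s_k\in[s_0,s_1]$ be the first time at which $\max_{K_0}\hat\Theta=\Phi_*-3d$. We may assume $\bar s_k\to\bar s$. Up to time $\bar s_k$, we have $\alpha_0=A$ on $K_0\cup K_1$.

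For $j=0,1$, take $\phi$ supported in $K_j$, with $0\le\phi\le1$ and $\phi=1$ near the support of $\varrho_j$. For $s<\bar s$, \eqref{b1} and \eqref{b3} give $\int\phi^2|\hat\theta(s)-\hat\theta(0)|\le C'A^{-1/2}+o(1)$. Test $\partial_{x_1}\hat\theta(s)$ with $\phi^2\cos(\lambda^{-k-2j}x_1)$. Since $\hat\mu=\lambda^k|D\hat\theta|$ locally, and $|\sin|$ has mean $2/\pi$, we find
\[
\int\phi^2d\hat\mu(s)\ge\lambda^{-2j}\int\phi^2\hat\theta(s)\sin(\lambda^{-k-2j}x_1)-o(1)\ge\int\varrho_j-C'A^{-1/2}-o(1).
\]
Hence, for a.e.\ $s<\bar s$, the function $(\varrho_j-\nu(s))1_{K_j}$ lies between $0$ and $\varrho_j$ and has integral at most $C'A^{-1/2}$. Its $L^N$-norm, and so its heat potential up to time $\bar s$, is at most $C'A^{-1/2N}$. Now \eqref{b4} and \eqref{c2}--\eqref{c4} give
\[
\Phi_*-3d\le\Phi(\bar s)+\frac d2+\frac d2-6d+C'A^{-1/2N}.
\]
This is a contradiction if $A$ is so large that $C'A^{-1/2N}<2d$.

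\medskip\noindent
\textbf{Step 5: type E is erased.} We claim that, after enlarging $k_0$, for type E and $k_0\le k\le n$,
\[
(\mathrm E_k)\qquad\hat\Theta(s_*)\ge\Phi_*-2d\ \text{ on }K_0,\qquad\hat\mu(s_1)(B_{2\Lambda})\le\lambda^2 .
\]
Otherwise, there is a sequence $k\to\infty$ for which $(\mathrm E_k)$ fails, while $k=n$ or $(\mathrm E_{k+1})$ holds. Take $\phi_1\in C_c^\infty(B_{2\Lambda\lambda};[0,1])$ equal to $1$ on $B_{3\Lambda\lambda/2}$, a ball that contains all $K_j$ with $j\ge1$. In both cases, \eqref{b1} gives
\[
\int\phi_1^2\,d\hat\mu(s)\le\lambda^N+o(1)\qquad(s_1\lambda^2\le s\le s_1).
\]
For earlier times we use $\sum_{j\ge1}\int\varrho_j\le2\lambda^{N-2}$. So the mass of $\nu$ on $(0,s_1)\times\bigcup_{j\ge1}K_j$ is at most $3s_1\lambda^N$. By \eqref{b4}, \eqref{c2} and \eqref{c4},
\[
\hat\Theta(s)\ge\Phi(s)-d-o(1)\quad\text{on }[s_0,s_1]\times K_0 .
\]
Let $J\subset(s_0,s_1)$ be an open interval around $s_*$ on which $\Phi\ge\Phi_*-d/2$. For large $k$, we have $\hat\Theta\ge\Phi_*-2d$, and so $\alpha_0=1/A$, on $J\times K_0$.

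Take $\phi$ as in Step 4, with $j=0$. By \eqref{b2}, the Cauchy--Schwarz inequality and \eqref{b1},
\[
|J|\int\phi^2d\hat\mu(s_1)\le\int_J\int\phi^2d\hat\mu(s)\,ds+o(1)\le C'A^{-1/2}+o(1).
\]
The part of $B_{2\Lambda}$ where neither $\phi$ nor $\phi_1$ equals $1$ has positive distance from the support of $\sum_j\varrho_j$. Its mass is $o(1)$, by \eqref{b1} and \eqref{b3}. Therefore $\hat\mu(s_1)(B_{2\Lambda})\le\lambda^N+C'A^{-1/2}+o(1)$. If $A$ is so large that $\lambda^N+C'A^{-1/2}<\lambda^2$, then $(\mathrm E_k)$ holds for large $k$, a contradiction.

\medskip\noindent
\textbf{Step 6: conclusion.} Fix $A$ as required in Steps 4 and 5, then $\varsigma$ as in Step 2, and then $k_0$. By Lemma \ref{L3}, subsequences of the solutions of types F and E converge in $C([0,T];H^2)$, as $n\to\infty$, to solutions with the same data $[\eta_0,\bm\theta_0]$. For each $k\ge k_0$, at time $s_*\lambda^{2k}$ and on $K_k$, the first satisfies $\Theta\le\Phi_*-3d$ and the second satisfies $\Theta\ge\Phi_*-2d$. So they are distinct.\qed

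\section{Appendix}

We verify Fact \ref{F2}. Besides standard elliptic theory, we use two known results on the problem
\begin{equation}\label{lin}
\partial_tw-\kappa^2\Delta w=f\ \text{ in }Q,\qquad\partial_tw-\varepsilon^2\Delta_\Gamma w+\kappa^2\nabla w\cdot n_\Gamma=0\ \text{ on }\Sigma .
\end{equation}
\begin{description}
\item[(K1)] $P_t$ restricts to a strongly continuous analytic semigroup on $C(\Ob)$; see \cite{En} for $\varepsilon=0$ and \cite[Theorem 4.6]{Bi} for $\varepsilon>0$.
\item[(K2)] If $f\in L^q(Q)$ and $w(0)=0$, then $\|w\|_{L^q(0,T;W^{2,q}(\Omega))}\le C\|f\|_{L^q(Q)}$; see \cite{DPZ}. We need this only for $8\le q<\infty$ and for the conjugate exponents.
\end{description}

\noindent\textbf{(P1).} The first bound follows from $V_\varepsilon\subset L^{2N/(N-1)}(m)$, by the equivalence of Sobolev inequalities and ultracontractivity \cite[Section 2.4]{Da}. If $N=2$, then $\|\varphi\|_4^2\le C\|\varphi\|_2\|\varphi\|_{V_\varepsilon}$, by Ladyzhenskaya's inequality in $\Omega$ and by $H^{1/4}(\Gamma)\subset L^4(\Gamma)$. This implies Nash's inequality $\|\varphi\|_2^2\le C\|\varphi\|_1\|\varphi\|_{V_\varepsilon}$, and hence the second bound.

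\medskip\noindent\textbf{(P2).} The assertions on $LP_t$ follow from (K1), as $P_{t/2}f$ is continuous. Let $\|f\|_\infty\le1$ and $w:=P_tf$. If $\varepsilon>0$, the elliptic $W^{2,p}$-estimates in $\Omega$ and on $\Gamma$, in which the normal derivative is of lower order, give $\|w\|_{C^1(\Ob)}\le C(\|Lw\|_\infty+\|w\|_\infty)$. If $\varepsilon=0$, note that $w$, $tLw$ and $t^2L^2w$ are bounded, and dilate balls of radius $t$ to unit size. Then $tLw$ has bounded Laplacian and bounded normal derivative, so it is uniformly H\"older continuous. Thus $w$ has bounded Laplacian and H\"older continuous normal derivative, so its dilated gradient is bounded.

\medskip\noindent\textbf{(P3).} Let $q:=p'<2$, $f\ge0$, and $w:=P_tf+\delta$ with $\delta>0$. By H\"older's inequality,
\[
\|\nabla w\|_{q,\Omega}^2\le\|w\|_q^{2-q}\int_\Omega w^{q-2}|\nabla w|^2\le C\|w\|_q^{2-q}(Lw,w^{q-1})\le C\|w\|_q\|Lw\|_q .
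\]
By (P2), duality and interpolation, $\|Lw\|_q\le Ct^{-1}\|f\|_q$. Letting $\delta\downarrow0$, we get $\|P_tf\|_{W^{1,q}(\Omega)}\le Ct^{-1/2}\|f\|_q$. Combine this with (P1) and $N/p\le1/4$.

\medskip\noindent\textbf{(P4).} Let $\tilde d\in C^\infty(\Ob)$ be positive in $\Omega$ and equal to $d_\Gamma$ near $\Gamma$. When inserted into either equation of \eqref{lin} with zero source, $\operatorname{erf}(\tilde d/(2\kappa\sqrt t))$ leaves an error $O(t^{-1/2})$. Adding $C\sqrt t$ gives a strict supersolution. Comparison with data in $C_c^\infty(\Omega;[0,1])$ shows that $P_t1_\Omega\le C\sqrt t$ on $\Gamma$. For $0\le f\in C_c^\infty(\Omega)$, (P1) then gives
\[
P_tf\le(P_t1_\Omega)^{1/2}(P_tf^2)^{1/2}\le Ct^{1/4-N/p}\|f\|_{p,\Omega}\le C\|f\|_{p,\Omega}\quad\text{on }\Gamma .
\]
The maximum principle in $\Omega$, applied to $P_tf-G_tf$, proves (P4) for such $f$. The general case follows by density.

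\medskip\noindent\textbf{(P5).} The first assertion is (K2). Since $L$ is self-adjoint, the adjoint of $\mathcal S$ is its time reversal. So (K2) for $p'$ shows that $\mathcal S$ extends to a bounded map from $L^p(0,T;W^{2,p'}(\Omega)^*)$ to $L^p(Q)$. Complex interpolation at the midpoint gives the second assertion.

\begin{thebibliography}{99}\small
\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{AMS} H.~Antil, D.~Mizuno and K.~Shirakawa, Well-posedness of a pseudo-parabolic KWC system in materials science, \emph{SIAM J. Math. Anal.} \textbf{56} (2024), 6422--6445.
\bibitem{Anz} G.~Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} \textbf{135} (1983), 293--318.
\bibitem{BC} P.~B\'enilan and M.~G.~Crandall, Completely accretive operators, in \emph{Semigroup Theory and Evolution Equations}, Dekker, 1991, 41--75.
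\bibitem{Bi} T.~Binz, Strictly elliptic operators with generalized Wentzell boundary conditions on continuous functions on manifolds with boundary, \emph{Arch. Math.} \textbf{115} (2020); arXiv:1909.01107.
\bibitem{Br} H.~Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BS} H.~Brezis and W.~A.~Strauss, Semi-linear second-order elliptic equations in $L^1$, \emph{J. Math. Soc. Japan} \textbf{25} (1973), 565--590.
\bibitem{Da} E.~B.~Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.
\bibitem{DPZ} R.~Denk, J.~Pr\"uss and R.~Zacher, Maximal $L_p$-regularity of parabolic problems with boundary dynamics of relaxation type, \emph{J. Funct. Anal.} \textbf{255} (2008), 3149--3187.
\bibitem{En} K.-J.~Engel, The Laplacian on $C(\overline\Omega)$ with generalized Wentzell boundary conditions, \emph{Arch. Math.} \textbf{81} (2003), 548--558.
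\bibitem{GKOS} Y.~Giga, H.~Kuroda, J.~Okamoto and K.~Sakakibara, From the Kobayashi--Warren--Carter model to the Potts model in image analysis, arXiv:2612.04984.
\bibitem{IKY} A.~Ito, N.~Kenmochi and N.~Yamazaki, A phase-field model of grain boundary motion, \emph{Appl. Math.} \textbf{53} (2008), 433--454.
\bibitem{JS} H.~Jia and V.~\v{S}ver\'ak, Are the incompressible 3d Navier--Stokes equations locally ill-posed in the natural energy space?, \emph{J. Funct. Anal.} \textbf{268} (2015), 3734--3766.
\bibitem{KWC} R.~Kobayashi, J.~A.~Warren and W.~C.~Carter, A continuum model of grain boundaries, \emph{Phys. D} \textbf{140} (2000), 141--150.
\bibitem{La} D.~Lamberton, \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$, \emph{J. Funct. Anal.} \textbf{72} (1987), 252--262.
\bibitem{MiS} D.~Mizuno and K.~Shirakawa, Well-posedness of parabolic KWC-systems with variable-dependent mobilities, arXiv:2512.06723.
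\bibitem{MS} S.~Moll and K.~Shirakawa, Existence of solutions to the Kobayashi--Warren--Carter system, \emph{Calc. Var. Partial Differential Equations} \textbf{51} (2014), 621--656.
\bibitem{MSW} S.~Moll, K.~Shirakawa and H.~Watanabe, Energy dissipative solutions to the Kobayashi--Warren--Carter system, \emph{Nonlinearity} \textbf{30} (2017), 2752--2784.
\bibitem{NS} R.~Nakayashiki and K.~Shirakawa, Kobayashi--Warren--Carter system of singular type under dynamic boundary condition, \emph{Discrete Contin. Dyn. Syst. Ser. S} \textbf{16} (2023); arXiv:2308.08770.
\end{thebibliography}
\end{document}
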